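# A short proof of the Bobenko–Suris classification of linear pluri-Lagrangian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris showed that consistent quadratic Lagrangians depending on the diagonals of lattice squares are described by a linear constraint and two coupled star-triangle relations. Their proof goes through a non-commutative star-triangle map and three computations with the entries of a triple matrix product. We give a proof that needs none of these. The constraint holds because three cross products sum to zero, and the star-triangle relations come from a common eigenvector. The proof assumes no invertibility. We also show that the constraint, although it propagates from initial data, need not be the same on every cube of a consistent system.

## 1. The theorem

### Setting

Let $N\ge3$. Subscripts on the fields $u,v,F$ denote shifts in $\mathbb Z^N$, and $|n|=n_1+\dots+n_N$. Each oriented square $\sigma^{ij}(n)=(n,n+e_i,n+e_i+e_j,n+e_j)$ carries a Lagrangian

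$$
L^{ij}=\tfrac12\alpha\,(u_{ij}-u)^2+\beta\,(u_{ij}-u)(u_i-u_j)+\tfrac12\gamma\,(u_i-u_j)^2,\qquad L^{ji}=-L^{ij}.
$$

The coefficients are real or complex and depend on the square. As in [1], $\alpha\neq0$.

Let $S$ be the sum of the Lagrangians over the oriented boundary of an elementary cube. The *corner equations* are the eight linear equations $\partial S/\partial u(z)=0$, one for each vertex $z$. The Lagrangians are *consistent* on the cube if this system has rank 2. This notion is due to Boll, Petrera and Suris [3], following Lobb and Nijhoff [6].

The *vector Moutard equation* for $F=(u,v)^T$ on a square is

$$
F_{ij}-F=A^{ij}(F_i-F_j),\qquad A^{ij}=\begin{pmatrix}b&a\\ c&b\end{pmatrix}=-A^{ji}. \tag{1}
$$

It is *consistent* on a cube with directions $1,2,3$ if arbitrary values $F,F_1,F_2,F_3$ extend to a solution on all six faces. A Lagrangian determines such an equation through

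$$
a=\frac1\alpha,\qquad b=-\frac\beta\alpha,\qquad c=\frac{\beta^2-\alpha\gamma}{\alpha}. \tag{2}
$$

In both settings, consistency on $\mathbb Z^N$ means consistency on every cube.

For a triple $(\lambda,\mu,\nu)\ne0$, the *constraint* on the square $\sigma^{ij}(n)$ is

$$
\lambda a+\mu(-1)^{|n|}b+\nu c=0. \tag{C}
$$

For Lagrangians it reads $\lambda-\mu(-1)^{|n|}\beta+\nu(\beta^2-\alpha\gamma)=0$. If $\lambda\nu\neq0$, define $\xi,\eta$ by $\xi+\eta=\mu/\lambda$ and $\xi\eta=\nu/\lambda$, and put

$$
p=a+(-1)^{|n|}\xi b,\qquad q=a+(-1)^{|n|}\eta b .
$$

We call the triple *generic* if $\lambda\nu\ne0$ and $\xi\ne\eta$.

On a cube based at $n$, let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Write $A_k=A^{ij}(n)$ for the lower faces and $\hat A_k=A^{ij}(n+e_k)$ for the upper faces, and label $p,q$ in the same way. The *coupled star-triangle relations* are

$$
\hat p_k=\frac\nu\lambda\,\frac{q_k}{q_1q_2+q_2q_3+q_3q_1},\qquad
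\hat q_k=\frac\nu\lambda\,\frac{p_k}{p_1p_2+p_2p_3+p_3p_1}. \tag{ST}
$$

They include the requirement that the denominators are nonzero.

### Statement

The following is the main result of Bobenko and Suris [1, Theorems 7 and 10], with its quantifiers written out. Parts (b)–(d) hold for all systems (1), and hence, by (a), for Lagrangians.

**Theorem.**

**(a)** *The Lagrangians are consistent on a cube if and only if the Moutard system (1), (2) is.*

**(b)** *On every consistent cube, some nonzero triple satisfies (C) on all six faces.*

**(c)** *Let (C) hold on the six faces of a cube, with $\lambda\nu\ne0$. Then consistency implies (ST). If the triple is generic, (ST) implies consistency.*

**(d)** *Suppose no matrix $A^{ij}$ is zero, which is automatic for Lagrangians. If a triple satisfies (C) on the three faces at a vertex of a consistent cube, it does so on all six faces. In a consistent system on $\mathbb Z^N$, a triple that satisfies (C) on the coordinate planes through the origin does so everywhere.*

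In particular, let the initial data on the coordinate planes satisfy (C) for a fixed generic triple. Then the Lagrangians are consistent on $\mathbb Z^N$ if and only if (C) holds on every square and (ST) holds on every cube.

The wording in [1] needs two clarifications.

- The "fixed triple" there must be understood as in (b) and (d): a triple exists on each cube, and it propagates. This is what the argument in [1] establishes. The literal reading, that every consistent system has one triple valid on all of $\mathbb Z^N$, is false (Section 3.2).
- The converse in (c) needs $\xi\ne\eta$, which [1] leaves implicit. Section 3.1 gives a criterion valid for every triple.

### Previous work and what is new

The only earlier proof I know is that of [1]. The later papers [2] and [5] study other classes of quadratic Lagrangians. The link between the scalar Moutard equation and the star-triangle map is well known [7, 8].

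The proof in [1] reduces consistency to bilinear matrix equations. Assuming invertibility, it solves them in the form

$$
A_1A_2^{-1}A_3=A_3A_2^{-1}A_1,\qquad -\hat A_i^{-1}=A_j+A_k+A_kA_i^{-1}A_j .
$$

It then works with the cubic polynomials in nine variables that arise from the triple product. One computation gives (C) on the lower faces, a second gives (C) on the upper faces, and a third factors the polynomials to reach (ST).

We keep the initial reduction and prove it in full in Steps 1 and 2. **The new idea is to leave the bilinear equations unsolved.** Their traceless parts give (C) on all six faces at once (Step 3). Multiplying them by a row vector gives (ST) and its converse (Step 4). No matrix is inverted, and the largest computation is one product of two $2\times2$ matrices.

Section 3 contains two further new results. The proof of the Theorem does not use them.

## 2. Proof

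We may assume that the cube has $|n|$ even, since changing the parity only changes the signs of $\mu,\xi,\eta$.

### Step 1. The conjugate function: part (a)

Put $x=u_{ij}-u$ and $y=u_i-u_j$. With the coefficients (2), equation (1) is equivalent to

$$
v_i-v_j=\alpha x+\beta y,\qquad v-v_{ij}=\beta x+\gamma y .
$$

To see this, solve the first equation for $x$ and substitute into the second. These equations say that at each vertex $z$ of the oriented square,

$$
\partial L/\partial u(z)=v(\text{vertex before }z)-v(\text{vertex after }z).
$$

Given $u$ on the cube, they prescribe the increments of $v$ along the twelve face diagonals. These diagonals are the edges of two tetrahedra. Each of the eight triangles of the tetrahedra is formed by the neighbours of one vertex $z$, and the prescribed increments around it add up to $\partial S/\partial u(z)$. So $v$ exists exactly when $u$ solves the corner equations, and it is then unique up to two constants.

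If the corner equations have rank $r$, the solutions of (1) on the cube therefore form a space of dimension $(8-r)+2$. A solution is determined by $F,F_1,F_2,F_3$, so (1) is consistent exactly when this dimension is 8, that is, when $r=2$.

### Step 2. The bilinear equations

Constants solve (1). By linearity it suffices to test the data $F=F_i=F_j=0$, $F_k=h$. The lower faces give $F_{ij}=0$, $F_{jk}=-A_ih$ and $F_{ki}=A_jh$. The upper faces then give three values for $F_{123}$:

$$
-\hat A_iA_jh,\qquad -\hat A_jA_ih,\qquad h+\hat A_kA_jh+\hat A_kA_ih .
$$

Hence the cube is consistent if and only if

$$
\hat A_iA_j=\hat A_jA_i=:M_k\quad(k=1,2,3),\qquad M_1+M_2+M_3=-I. \tag{B}
$$

### Step 3. Three cross products: part (b)

Attach the vector $w=(a,b,c)$ to a lower face and $\hat w=(\hat a,-\hat b,\hat c)$ to an upper face. We must show that the six vectors lie in a plane through the origin. Dot and cross products are taken bilinear, also over $\mathbb C$. Compare

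$$
\hat AA=\begin{pmatrix}\hat bb+\hat ac&\hat ba+\hat ab\\ \hat cb+\hat bc&\hat ca+\hat bb\end{pmatrix}
\qquad\text{and}\qquad
w\times\hat w=(\hat cb+\hat bc,\ \hat ac-\hat ca,\ -\hat ba-\hat ab).
$$

If $\hat AA=(m_{rs})$, then $w\times\hat w=(m_{21},\,m_{11}-m_{22},\,-m_{12})$. This is a linear function of $\hat AA$ that vanishes on scalar matrices. (It is a version of Hamilton's rule for multiplying pure quaternions.) So (B) gives

$$
w_j\times\hat w_i=w_i\times\hat w_j=:\tau_k,\qquad \tau_1+\tau_2+\tau_3=0. \tag{3}
$$

The vectors $w_k$ and $\hat w_k$ occur as factors of both $\tau_i$ and $\tau_j$, so they are orthogonal to both. They are then orthogonal to $\tau_k=-\tau_i-\tau_j$ as well. Thus **each $\tau_k$ is orthogonal to all six vectors**, and any nonzero $\tau_k$ is the required triple.

Suppose instead that all $\tau_k$ vanish. Some $M_k$ is nonzero, say $M_3$, so $w_1\ne0$ and $\hat w_1\neq0$. By (3), $\hat w_2,\hat w_3$ are multiples of $w_1$, and $w_2,w_3$ are multiples of $\hat w_1$. Again the six vectors lie in a plane.

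### Step 4. A common eigenvector: part (c)

Divided by $\lambda$, the constraint reads $\xi(b+\eta c)=-q$ on a lower face and $\eta(\hat b-\xi\hat c)=\hat p$ on an upper face. Equivalently,

$$
(1,\eta)\,A=-\frac q\xi\,(1,-\xi),\qquad (1,-\xi)\,\hat A=\frac{\hat p}\eta\,(1,\eta).
$$

So $(1,-\xi)$ is a left eigenvector of every $\hat A_iA_j$, with eigenvalue $-\frac\lambda\nu\,\hat p_iq_j$. Multiplied on the left by this row, (B) becomes

$$
\hat p_iq_j=\hat p_jq_i,\qquad \hat p_1q_2+\hat p_2q_3+\hat p_3q_1=\nu/\lambda .
$$

The last equation forces $(q_1,q_2,q_3)\ne0$. The system therefore says exactly that $\hat p_k=tq_k$ for a common $t$ with $t(q_1q_2+q_2q_3+q_3q_1)=\nu/\lambda$. This is the first half of (ST).

Exchanging $\xi$ and $\eta$ gives the second half from the row $(1,-\eta)$. If $\xi\ne\eta$, the two rows form a basis, so (ST) is equivalent to (B).

### Step 5. Propagation: part (d)

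By (b), the six vectors lie in a plane. If the three vectors at the given vertex span that plane, the claim for the cube follows. Otherwise these three are parallel, and we show that all $\tau_k$ vanish.

- If the faces are $A_1,A_2,A_3$, or $\hat A_1,\hat A_2,\hat A_3$, then by (B) the $M_k$ are multiples of one another. Their sum is $-I$, so they are scalar and all $\tau_k=0$.
- If the faces are $A_i,A_j,\hat A_k$, or $\hat A_i,\hat A_j,A_k$, then $\tau_i=\tau_j=0$, and hence $\tau_k=0$.

Consecutive terms of $w_1,\hat w_2,w_3,\hat w_1,w_2,\hat w_3$ are therefore parallel. All six are nonzero, so they span a single line, and the claim for the cube again follows.

On $\mathbb Z^N$, use induction on the $\ell^1$-norm of the centre of a square. A square $\sigma^{ij}(n)$ outside the coordinate planes has $n_k\ne0$ for some $k\neq i,j$. Take the adjacent cube in the directions $i,j,k$ on the side of the origin. The three faces at its vertex nearest the origin have centres of norm smaller by 1. They satisfy (C), so $\sigma^{ij}(n)$ does too. ∎

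## 3. Two complements

### 3.1. All triples

Two special triples with $\lambda\nu=0$ are solved separately in [1, Examples 3 and 4]. Equations (B) treat every triple at once.

Let $\Pi$ be the plane of matrices of the form (1) with $\lambda a+\mu b+\nu c=0$. It contains an invertible matrix $E$, because the nondegenerate ternary form $b^2-ac$ cannot vanish on a plane. The space $R=E^{-1}\Pi$ is spanned by $I$ and one other matrix. By Cayley–Hamilton it is a commutative algebra.

**Proposition 1.** *Let $A_1,A_2,A_3\in\Pi$, and put*

$$
Z_k=E^{-1}A_k,\qquad \hat Z_k=\hat A_kE,\qquad D=Z_1Z_2+Z_2Z_3+Z_3Z_1 .
$$

*The cube is consistent if and only if $D$ is invertible and $\hat Z_k=-Z_kD^{-1}$ for $k=1,2,3$.*

*Proof.* Note that $\hat Z_iZ_j=\hat A_iA_j$ and that the $Z_k$ commute. If (B) holds, then, with indices modulo 3,

$$
\hat Z_kD=\sum_l\hat Z_kZ_lZ_{l+1}=\sum_l\hat Z_lZ_{l+1}Z_k=-Z_k .
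$$

If $Dh=0$, this gives $Z_kh=0$ for all $k$, and so $h=-\sum_l\hat Z_lZ_{l+1}h=0$. Thus $D$ is invertible and the formula follows. Conversely, the matrices $\hat Z_iZ_j=-Z_iZ_jD^{-1}$ satisfy (B). ∎

With part (b), this shows that every consistent cube is given by the ordinary star-triangle map over a two-dimensional commutative algebra. A related result is Doliwa's theorem [4] that the B-quadrilateral (Moutard) lattice over a division ring is multidimensionally consistent only if the ring is commutative.

The proposition also shows that the lower faces of a consistent cube determine the upper ones. When $\xi=\eta$, conditions (C) and (ST) prescribe only two linear combinations of the three entries of each $\hat A_k$. So the converse in (c) does require $\xi\ne\eta$.

### 3.2. The triple can change from cube to cube

**Proposition 2.** *For every $N\ge3$ there is a consistent system of real Lagrangians on $\mathbb Z^N$ for which no nonzero triple satisfies (C) on all squares. All its matrices $A^{ij}$ are invertible, and each cube has a generic triple.*

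*Proof.* With $x=u_{ij}-u$, $y=u_i-u_j$ and $i<j$, set

$$
L^{ij}=\tfrac12(x^2-y^2)\quad(i\le N-2),\qquad L^{N-1,N}=\tfrac\kappa2\,(x^2-2xy-y^2).
$$

Here $\kappa=1$ if $n_1+\dots+n_{N-2}$ is even, and $\kappa=\frac12$ if it is odd. By (2), the matrices in these three cases are

$$
G=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&1\\2&1\end{pmatrix},\qquad
GHG=\begin{pmatrix}1&2\\1&1\end{pmatrix}.
$$

On any cube, with its directions in increasing order, we have $A_3=\hat A_3=G$, $A_2=\hat A_2=-G$ and $\hat A_1=GA_1G$. Since $G^2=I$, equations (B) hold with $M_1=-I$, $M_2=GA_1$ and $M_3=-GA_1$. So the system is consistent. Each cube satisfies (C) with one of the generic triples $(1,\pm1,-1)$.

However, (C) on the squares $\sigma^{12}(0)$, $\sigma^{N-1,N}(0)$ and $\sigma^{N-1,N}(e_N)$ reads

$$
\lambda+\nu=0,\qquad \lambda+\mu+2\nu=0,\qquad \lambda-\mu+2\nu=0 .
$$

The only solution is zero. ∎

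A single triple is necessary when one classifies families in which the initial data may be chosen freely. Suppose any three matrices of a family are the lower faces of some consistent cube. By (b), any three are linearly dependent, so the whole family lies in one plane $\lambda a+\mu b+\nu c=0$.
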